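\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sg}{\mathcal S}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{The Clausius-Mossotti formula and dielectric breakdown for perfectly conducting inclusions in thermal equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study identical, perfectly conducting hard spheres of radius $\epsilon$ in a bounded three-dimensional domain of permittivity $a$. The spheres are mobile, and their law is the Gibbs measure of the exact many-body electrostatic energy. At every activity we prove that the limit $\epsilon\to0$ is governed by a local convex functional. Its integrand is finite below the field strength $E_c=(k_BT/2\pi a\epsilon^3)^{1/2}$ and infinite above it, whatever the volume fraction. In the dilute limit the Clausius-Mossotti formula holds, with an error estimate, when the applied field stays below $E_c$. When the applied field exceeds $E_c$ somewhere, the formula fails at leading order, and we obtain instead the gradient-constrained model of dielectric breakdown.
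\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded $C^{2,\alpha}$ domain, occupied by a homogeneous dielectric in which $N$ perfectly conducting balls $B_n=B(\eta_n,\epsilon)$ are suspended. Given a boundary potential $f\in C^{2,\alpha}(\partial\Omega)$ and a charge density $g\in C^\alpha(\bar\Omega)$, the electric potential is the weak solution of
\begin{equation}\label{eq:pde}
\begin{cases}
-\Delta\phi=g&\text{in }\Omega\setminus\bigcup_n\bar B_n,\\
\phi=f&\text{on }\partial\Omega,\\
\phi=C_n&\text{in }B_n,\quad 1\le n\le N,\\
-\int_{\partial B_n}\partial_\nu\phi=\int_{B_n}g,&1\le n\le N.
\end{cases}
\end{equation}
Let $H^1_f=\{u\in H^1(\Omega):u|_{\partial\Omega}=f\}$. Among the elements of $H^1_f$ which are constant on each inclusion, $\phi$ minimizes
\[
J(u)=\int_\Omega|\nabla u|^2-2gu .
\]
We set $\EE(\eta)=J(\phi)$, and denote by $\bar\phi$ the solution in the absence of inclusions.

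In effective medium theory the law of the centers is normally prescribed. When the host is a liquid, however, the field moves the inclusions, and their law is part of the problem. We take it to be the law of thermal equilibrium. Let $a$ be the permittivity of the host and $T$ the temperature, and measure the field in units of
\begin{equation}\label{eq:Ec}
E_c=\Big(\frac{k_BT}{2\pi a\epsilon^3}\Big)^{1/2}.
\end{equation}
The electrostatic energy at fixed $f$ and $g$ is $-aE_c^2\EE/2$, so that the Boltzmann factor is
\[
e^{\kappa\EE(\eta)},\qquad \kappa=\frac1{4\pi\epsilon^3}.
\]

A \emph{configuration} is a finite set $\eta=\{\eta_1,\dots,\eta_N\}$ with $|\eta_i-\eta_j|>2\epsilon$ for $i\ne j$. Let $\Gamma(U)$ be the set of configurations contained in $U$, and let
\[
U^+=\{x:d(x,U)<2\epsilon\},\qquad U^-=\{x\in U:d(x,\partial U)>2\epsilon\}.
\]
For an activity $z>0$ define the measure $\Lambda_z$ by
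\begin{equation}\label{eq:Lambda}
\int_{\Gamma(U)}\Phi\,d\Lambda_z=\sum_{N\ge0}\frac{(3\kappa z)^N}{N!}\int_{U^N}\Phi(\eta)\prod_{i<j}{\bf 1}_{|\eta_i-\eta_j|>2\epsilon}\,d\eta_1\cdots d\eta_N .
\end{equation}
Since $3\kappa=1/|B_n|$, $z$ is the volume fraction of the corresponding ideal gas. The law of the inclusions is the measure on $\Gamma(\Omega^-)$ given by
\begin{equation}\label{eq:Gibbs}
d\Pb=\frac1{Z_\epsilon}e^{\kappa\EE}\,d\Lambda_z,\qquad Z_\epsilon=\int_{\Gamma(\Omega^-)}e^{\kappa\EE}\,d\Lambda_z .
\end{equation}
The inclusions thus keep a distance $\epsilon$ from the wall, which makes $Z_\epsilon$ finite. They may come arbitrarily close to each other, and we measure the gaps by
\[
\delta_{ij}=\frac{|\eta_i-\eta_j|}\epsilon-2,\qquad \ell_{ij}=\max\Big(\ln\frac1{\delta_{ij}},0\Big).
\]

Denote the expectation by $\Eb$. The local volume fraction is $\beta_\epsilon(x)=\Pb(x\in\bigcup_nB_n)$. Below, $\beta$ is any weak-$*$ limit point of $\beta_\epsilon$ in $L^\infty(\Omega)$ as $\epsilon\to0$, and $\bar\beta$ is its mean over $\Omega$. We write $\|\cdot\|_r$ and $\|\cdot\|_{1,2}$ for the norms of $L^r(\Omega)$ and $H^1(\Omega)$, and $\mu_\Omega$ for the first Dirichlet eigenvalue of $\Omega$. Finally, set
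\[
\Lip(f)=\inf_{u\in H^1_f}\|\nabla u\|_\infty .
\]

Our main result requires no diluteness.

\begin{theorem}\label{thm:1}
There is a function $p:(0,\infty)\times[0,\infty)\to[0,\infty]$, independent of $\Omega$, $f$ and $g$, with the following properties. It is convex and lower semicontinuous in $(\ln z,s)$, the difference $p(z,s)-s$ is nonnegative and nondecreasing in $s$, and for every $z>0$
\begin{equation}\label{eq:threshold}
p(z,s)<\infty\ \text{ if }s<1,\qquad p(z,s)=\infty\ \text{ if }s>1 .
\end{equation}
Let $z>0$ and
\[
I_z(u)=\int_\Omega p(z,|\nabla u|^2)-2gu .
\]
\begin{enumerate}
\item[(i)] If $\Lip(f)<1$, then $I_z$ has a unique minimizer $\phi_z$ in $H^1_f$, and
\begin{gather}
\lim_{\epsilon\to0}\kappa^{-1}\ln Z_\epsilon=I_z(\phi_z),\label{eq:free}\\
\limsup_{\epsilon\to0}\kappa^{-1}\ln\Pb\big(\|\phi-\phi_z\|_2>t\big)\le-\frac{\mu_\Omega}4t^2\quad\forall t>0.\label{eq:conc}
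\end{gather}
Moreover, $\Eb(\phi)\rightharpoonup\phi_z$ in $H^1(\Omega)$, and $\beta$ satisfies the subdifferential relation
\begin{equation}\label{eq:beta}
3\beta(x)\in\partial_{\ln z}\,p\big(z,|\nabla\phi_z(x)|^2\big)\quad\text{for a.e. }x\in\Omega .
\end{equation}
\item[(ii)] If $\Lip(f)>1$, then both $\kappa^{-1}\ln Z_\epsilon$ and $\Eb(\EE)$ tend to $+\infty$.
\end{enumerate}
\end{theorem}

The suspension is therefore a nonlinear dielectric, with relative permittivity $\partial_sp(z,|\nabla\phi_z|^2)$. In case (i) the macroscopic field never exceeds $E_c$, however large $g$ is and however small $z$ is. In case (ii) the boundary data are incompatible with this bound, and the sample is short-circuited. For spheres of radius $100$\,nm in an oil of relative permittivity $2.5$ at room temperature, $E_c\approx170$\,V/mm.

We next let $z\to0$. Let $\phi_e\in H^1_f$ be the Clausius-Mossotti approximation,
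\[
-\Div\big((1+3\beta)\nabla\phi_e\big)=g ,
\]
and let $\phi_b$ be the minimizer of $J$ over $\{u\in H^1_f:|\nabla u|\le1\}$.

\begin{theorem}\label{thm:2}
Suppose that $\Lip(f)<1$.
\begin{enumerate}
\item[(i)] If $\|\nabla\bar\phi\|_\infty<1$, then for sufficiently small $z$
\begin{equation}\label{eq:CM}
\|\phi_z-\phi_e\|_{1,2}+\big\|\beta-ze^{|\nabla\bar\phi|^2}\big\|_2\le C(\Omega,f,g)\,\bar\beta^{3/2}|\ln\bar\beta|^{1/2}.
\end{equation}
\item[(ii)] If $\|\nabla\bar\phi\|_\infty>1$, then as $z\to0$ we have $\bar\beta\to0$ and $\phi_e\to\bar\phi$, whereas $\phi_z\to\phi_b\neq\bar\phi$, in $H^1(\Omega)$. Furthermore,
\begin{equation}\label{eq:gaps}
\liminf_{z\to0}\liminf_{\epsilon\to0}\ \epsilon^3\,\Eb\Big(\sum_{i<j}\ell_{ij}\Big)>0 .
\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{eq:gaps}, the mean logarithmic gap per inclusion is then at least of order $1/\bar\beta$.

Theorem \ref{thm:1} also yields a statement about \emph{all} laws of the centers: the mean energy is controlled by the entropy, and the best constant is $4\pi\Lip(f)^2$. Let $\Pb_0$ be the hard-sphere law, given by \eqref{eq:Gibbs} with $f=g=0$, and let $H$ denote relative entropy.

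\begin{corollary}\label{cor:entropy}
Let $g=0$ and $\lambda>0$. The supremum, over all probability measures $\Pb'$ on $\Gamma(\Omega^-)$, of
\[
\int\|\nabla\phi\|_2^2\,d\Pb'-4\pi\lambda^2\epsilon^3H(\Pb'\,|\,\Pb_0)
\]
has a finite limit as $\epsilon\to0$ if $\lambda>\Lip(f)$, and tends to $+\infty$ if $\lambda<\Lip(f)$.
\end{corollary}

Our starting point is the work of Almog \cite{al16}, which follows \cite{al13,al14}. There the Clausius-Mossotti formula is proved for perfect conductors without stationarity, with an $H^1$ error of order $\bar\beta^{5/4}$. The law is prescribed, a large number of its marginal densities are assumed bounded, and $\bar\beta\le C|\ln\epsilon|^{-4}$. Other proofs of the formula are due to Duerinckx and Gloria \cite{dg16,dg22} and to G\'erard-Varet \cite{gv}. Away from the dilute regime, homogenization of stationary ergodic perfect conductors was proved by Zhikov \cite[Chapter 8]{jko} under a moment condition on the $\ell_{ij}$. That condition was relaxed by G\'erard-Varet and Girodroux-Lavigne \cite{gvgl}. In all these works the medium does not react to the field, and the limit equation is linear.

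Suspensions which do react are known as electrorheological fluids \cite{wi}. Their tendency to form chains in a strong field has been widely studied in physics, often in a dipolar approximation \cite{twj,ht}. The use of the exact energy of a composite as a Hamiltonian is discussed in \cite{mu}. The closest rigorous results that we know of are the thermodynamic limits for dipolar and polarizable media in zero field \cite{bgw}, and for lattice dipoles in an applied field \cite{lat}. The gradient constraint is a standard phenomenological model of dielectric breakdown; see Garroni, Nesi and Ponsiglione \cite{gnp}.

Here we keep all multipolar and many-body effects, and assume nothing about marginals, gaps or ergodicity. In particular, Theorem \ref{thm:1} does not depend on whether the spheres form a fluid or a crystal. To our knowledge, both the effective law and the exact threshold \eqref{eq:Ec} are new. We leave open the borderline cases of both theorems, and whether $p$ and $\partial_sp$ remain bounded as $s\uparrow1$.

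The threshold has a simple origin. The conductance of a narrow gap is about $\pi\epsilon\ln(1/\delta)$ \cite{ke,bo}. In a long chain parallel to a field $\xi$, neighbors differ in potential by $2\epsilon|\xi|$. Each gap thus carries a Boltzmann factor $\delta^{-|\xi|^2}$, which is integrable precisely when $|\xi|<1$. Since a sphere has three degrees of freedom and up to twelve contacts, one must show that no other structure collapses earlier. One must then localize the free energy, although the interaction has long range and only some of its exponential moments exist. For this we use a pair of Dirichlet and Neumann cell problems, in the spirit of \cite{dm,as} and, for Gibbs measures, of \cite{da}.

Section 2 collects elementary tools. In \S\,3 we estimate the energy in the gap between two inclusions, and in \S\,4 we prove the sharp exponential estimate for many inclusions. Upper and lower bounds on the free energy are obtained in \S\,5. Theorem \ref{thm:1} is proved in \S\,6, and Theorem \ref{thm:2} in \S\,7. The appendix contains a geometric inequality.

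\section{Preliminaries}

Constants $C$ are independent of $\epsilon$ and $\eta$. Unless stated otherwise, $o(1)$ refers to $\epsilon\to0$. We write $Q=(0,1)^3$.

\subsection{Variational principles}

For a bounded open set $U$ and a configuration $\eta$, let
\[
\HH(U)=\Big\{u\in H^1(U):\nabla u=0\text{ a.e. in }U\cap\bigcup_nB_n\Big\},\qquad \HH_0(U)=\HH(U)\cap H^1_0(U).
\]
These spaces are stable under truncation and under products of bounded elements. By the minimality of $\phi$,
\begin{equation}\label{eq:pyth}
J(v)=\EE+\|\nabla(v-\phi)\|_2^2\qquad\forall v\in\HH(\Omega)\cap H^1_f .
\end{equation}
For $q\in L^2(U;\R^3)$ define the Neumann energy
\[
\NN(U,q)=\sup_{u\in\HH(U)}\int_U2q\cdot\nabla u-|\nabla u|^2 .
\]
It is the squared norm of an orthogonal projection of $q$. Hence
\begin{equation}\label{eq:Ncont}
0\le\NN(U,q)\le\|q\|_{L^2(U)}^2,\qquad|\NN(U,q)-\NN(U,q')|\le\|q-q'\|_{L^2(U)}\|q+q'\|_{L^2(U)} .
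\end{equation}
If $U_k\subset U$ are disjoint and open, restriction of $u$ gives
\begin{equation}\label{eq:Nsub}
\NN(U,q)\le\sum_k\NN(U_k,q)+\int_{U\setminus\bigcup U_k}|q|^2 .
\end{equation}

\subsection{Convex duality}

Let $\Psi:\R^3\to\R$ be convex with $|\Psi(q)|\le C(1+|q|^2)$, and set $\Psi^*(\xi)=\sup_q[2q\cdot\xi-\Psi(q)]$. The functional $q\mapsto\int_\Omega\Psi(q)$ is convex and continuous on $L^2$, and its conjugate is the integral of $\Psi^*$. The Fenchel-Rockafellar theorem \cite[Chapters III and IV]{et} therefore gives
\begin{equation}\label{eq:dual}
\sup_{\substack{q\in L^2(\Omega;\R^3)\\-\Div q=g}}\int_\Omega2q\cdot\nabla\bar\phi-2g\bar\phi-\Psi(q)=\inf_{u\in H^1_f}\int_\Omega\Psi^*(\nabla u)-2gu ,
\end{equation}
where both sides may equal $+\infty$.

\subsection{Integrals over configurations}

We sometimes allow $z$ to be a positive continuous function, replacing $z^N$ in \eqref{eq:Lambda} by $\prod_nz(\eta_n)$. Clearly,
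\begin{equation}\label{eq:mass}
1\le\Lambda_z(\Gamma(U))\le\exp\Big(3\kappa\int_Uz\Big).
\end{equation}
For disjoint sets $U_k$ and $\Phi_k\ge0$, dropping the exclusion between different sets yields
\begin{equation}\label{eq:factor}
\int_{\Gamma(\bigcup U_k)}\prod_k\Phi_k(\eta\cap U_k)\,d\Lambda_z\le\prod_k\int_{\Gamma(U_k)}\Phi_k\,d\Lambda_z .
\end{equation}
Equality holds when the sets are at least $2\epsilon$ apart. For constant $z$, the measures $\Lambda_z$ and $\kappa\,dx$ are invariant under rigid motions, and under simultaneous dilation of space and of $\epsilon$.

Let $\Lambda^0_z$ be defined as in \eqref{eq:Lambda} without the exclusion, and let $D_n=\epsilon^{-1}\min_{j\ne n}|\eta_n-\eta_j|$. The following tree bound is needed only in \S\,7.

\begin{lemma}\label{lem:forest}
Let $\chi:[0,\infty]\to[0,K]$ have bounded support, and set $b=(2+K)\int_{\R^3}\chi(|x|)\,dx$. If $zb\le1/10$, then
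\[
\int_{\eta\subset U}\prod_n\big(1+\chi(D_n)\big)\,d\Lambda^0_z\le\exp\big(3\kappa z|U|(1+Czb)\big).
\]
\end{lemma}
\begin{proof}
For almost every $\eta$, joining each center to its nearest neighbor produces a forest, and each edge is produced at most twice. As $(1+\chi)^2\le1+(2+K)\chi$, the integrand is at most the sum, over all forests on $\{1,\dots,N\}$, of $\prod_{\text{edges}}(2+K)\chi(|\eta_i-\eta_j|/\epsilon)$. By Cayley's formula, the integral of this sum is at most
\[
\exp\Big(\sum_{k\ge1}\frac{k^{k-2}}{k!}(3\kappa z)^k|U|(b\epsilon^3)^{k-1}\Big).
\]
It remains to use $k^{k-2}/k!\le e^k$ and $3\kappa\epsilon^3<1$.
\end{proof}

\section{Two inclusions}

We need test functions which capture the exact leading conductance of every gap at once. Shepard's inverse distance interpolation \cite{sh} provides them. Outside the inclusions let
\[
d_n(x)=\frac{|x-\eta_n|}\epsilon-1,\qquad\rho_n=\max\Big(\frac1{d_n}-1,0\Big),\qquad\Sigma=1+\sum_n\rho_n .
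\]
For $\psi\in C^1(\R^3)$ set
\[
S\psi=\frac1\Sigma\Big(\psi+\sum_n\rho_n\psi(\eta_n)\Big)\ \text{ outside }\bigcup_n\bar B_n,\qquad S\psi=\psi(\eta_n)\ \text{ in }\bar B_n .
\]
The function $S\psi$ is continuous, and equals $\psi$ outside $\bigcup_nB(\eta_n,2\epsilon)$. Its value at $x$ is an average of values of $\psi$ in $B(x,2\epsilon)$, and involves only the centers in that ball. For a vector field $F$ set
\[
\Sg F=\sum_{k=1}^3F_k\nabla Sx_k ,
\]
so that $\Sg\xi=\nabla S(\xi\cdot x)$ for constant $\xi$. Finally, let
\[
\sigma_{ij}=\frac{{\bf 1}_{\{0<d_i,d_j<1\}}}{d_i+d_j},\qquad\omega=1+\sum_{i<j}\sigma_{ij}^2 .
\]

\begin{lemma}\label{lem:S}
For almost every $x$,
\begin{equation}\label{eq:point}
|\nabla S\psi(x)|\le C\sup_{B(x,2\epsilon)}|\nabla\psi|+\max_{i<j}\frac{|\psi(\eta_i)-\psi(\eta_j)|}\epsilon\,\sigma_{ij}(x).
\end{equation}
Consequently, on bounded sets and uniformly in $\eta$,
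\begin{equation}\label{eq:Somega}
|\Sg F|\le C|F|\,\omega^{1/2},\qquad|\nabla S\psi-\Sg\nabla\psi|\le o(1)\,\omega^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
We may take $\epsilon=1$ and $x$ outside the inclusions. Let $b$ be the supremum in \eqref{eq:point}, and write $\psi_n=\psi(\eta_n)$. Then
\[
\nabla S\psi=\frac1\Sigma\Big(\nabla\psi+\sum_n(\psi_n-S\psi)\nabla\rho_n\Big),\qquad|\nabla\rho_n|=(1+\rho_n)^2\,{\bf 1}_{\rho_n>0}.
\]
At most $27$ of the $\rho_n(x)$ are positive. Label them in decreasing order. A ball of radius $2/\sqrt3$ cannot contain three centers, and hence $\rho_n\le C$ for $n\ge3$. These indices contribute at most $Cb$. Furthermore,
\[
|\psi_1-S\psi|\le\frac{\rho_2|\psi_1-\psi_2|+Cb}\Sigma .
\]
This proves \eqref{eq:point} when $\rho_2=0$. When $\rho_2>0$, the same inequality holds with the indices $1$ and $2$ interchanged, and \eqref{eq:point} follows from
\[
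\frac{(1+\rho_1)^2\rho_2+(1+\rho_2)^2\rho_1}{(1+\rho_1+\rho_2)^2}\le\frac{\rho_1\rho_2}{\rho_1+\rho_2}+1\le\sigma_{12}+1 .
\]
To obtain \eqref{eq:Somega}, apply \eqref{eq:point} to the coordinate functions, and to the difference between $\psi$ and its tangent affine function at $x$.
\end{proof}

For a unit vector $e$, let $\theta_{ij}$ be the angle between $e$ and $\eta_i-\eta_j$, and set
\[
A_e(\eta)=\sum_{i<j}\ell_{ij}\cos^2\theta_{ij}.
\]

\begin{lemma}\label{lem:neck}
For every open set $U$ and every configuration of $N$ inclusions,
\begin{equation}\label{eq:neck}
\kappa\int_U|\Sg e|^2\le A_e+C(\kappa|U|+N),\qquad\kappa\int_U\omega\le\frac14\sum_{i<j}\ell_{ij}+C(\kappa|U|+N).
\end{equation}
\end{lemma}
\begin{proof}
Take $\epsilon=1$. We have $\sigma_{ij}\equiv0$ unless $\delta_{ij}<2$, which happens for at most $CN$ pairs. After integration around the axis through $\eta_i$ and $\eta_j$, the volume element in the variables $(d_i,d_j)$ has density $2\pi(1+d_i)(1+d_j)/(2+\delta_{ij})$. Since $t=d_i+d_j\ge\delta_{ij}$,
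\[
\int\sigma_{ij}^k\le\pi\int_{\delta_{ij}}^2\Big(1+\frac t2\Big)^2t^{1-k}\,dt .
\]
Thus $\int\sigma_{ij}\le C$ and $\int\sigma_{ij}^2\le\pi\ell_{ij}+C$, which gives the second inequality. By \eqref{eq:point},
\[
|\Sg e|^2\le C+\sum_{i<j}\big[C\sigma_{ij}+(2+\delta_{ij})^2\cos^2\theta_{ij}\,\sigma_{ij}^2\big].
\]
The first inequality follows, since $\delta_{ij}\ell_{ij}\le1$ and $\kappa=1/4\pi$.
\end{proof}

We also need the opposite bound.

\begin{lemma}\label{lem:necklow}
Let $\epsilon=1$ and $\delta_{ij}<1$, and let $B'$ be the ball of radius $9/10$ about $(\eta_i+\eta_j)/2$. If an $H^1$ function $u$ takes the constant values $u_i$ and $u_j$ on $B_i$ and $B_j$, then
\[
\int_{B'}|\nabla u|^2\ge\pi(\ell_{ij}-C)(u_i-u_j)^2 .
\]
\end{lemma}
\begin{proof}
Consider the segments which join the two spheres parallel to their axis, at distance $r<1/2$ from it. They lie in $B'$, and have length $\delta_{ij}+y$, where $y=2-2\sqrt{1-r^2}$. Applying the Cauchy-Schwarz inequality on each of them, we get
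\[
\int_{B'}|\nabla u|^2\ge(u_i-u_j)^2\int_0^{1/2}\frac{2\pi r\,dr}{\delta_{ij}+y}=\pi(u_i-u_j)^2\int_0^{2-\sqrt3}\frac{1-y/2}{\delta_{ij}+y}\,dy .\qedhere
\]
\end{proof}

\section{Many inclusions}

We now show that $e^{sA_e}$ is integrable, with an extensive bound, for every $s<1$. We integrate out the inclusions in decreasing order of their height in the direction $e$, so that each one meets only neighbors lying below it. Lemma \ref{lem:geo} shows that these neighbors cannot create a nonintegrable singularity. Write $\ell(x,y)$ and $\theta(x,y)$ for the quantities $\ell_{ij}$ and $\theta_{ij}$ of two centers $x$ and $y$.

\begin{lemma}\label{lem:one}
Let $\epsilon=1$ and $0\le s<1$. There is $h\in(0,1/4)$ with the following property. Let $Y$ be a configuration, and let $X$ be a measurable set of diameter at most $h$, such that $|x-y|>2$ and $e\cdot(x-y)\ge-h$ for all $x\in X$ and $y\in Y$. Then
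\begin{equation}\label{eq:one}
\int_X\exp\Big(s\sum_{y\in Y}\ell(x,y)\cos^2\theta(x,y)\Big)dx\le1 .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:one} fails for $X_k$ and $Y_k$, with $h_k\to0$. Translate so that $0\in X_k$, and discard the points with $|y|>4$, which do not contribute. Along a subsequence, $Y_k=\{y^k_1,\dots,y^k_m\}$ with $m$ fixed and $y^k_j\to y_j$. The points with $|y_j|>2$ contribute a bounded factor. For the remaining indices, the vectors $n_j=-y_j/2$ are unit vectors satisfying $|n_i-n_j|\ge1$ and $e\cdot n_j\ge0$. Only these indices are considered below.

Fix $x\in X_k$, and write $\delta_j=|x-y_j^k|-2$ and $\ell_j=\ell(x,y_j^k)$. Label the indices so that $\ell_1\ge\ell_2\ge\cdots$. As in the greedy algorithm \cite{ed}, let $\mathcal B$ be the set of $j$ for which $n_j$ is not in the span of its predecessors. By Lemma \ref{lem:geo},
\[
\sum_{j\le i}(e\cdot n_j)^2\le\#\{j\in\mathcal B:j\le i\}\quad\forall i .
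\]
Summation by parts then gives $\sum_j(e\cdot n_j)^2\ell_j\le\sum_{j\in\mathcal B}\ell_j$. Now $\cos^2\theta(x,y^k_j)\to(e\cdot n_j)^2$ uniformly on $X_k$, and $\mathcal B$ contains the index of the largest $\ell_j$. Hence, for fixed $s'\in(s,1)$ and large $k$, the integrand in \eqref{eq:one} is at most
\[
C\sum_{\mathcal B}\prod_{j\in\mathcal B}\delta_j^{-s'},
\]
where the sum is over all $\mathcal B$ for which $(n_j)_{j\in\mathcal B}$ is linearly independent.

For each such $\mathcal B$ we have $\nabla\delta_j\to n_j$ uniformly on $\bar B(0,h_k)$. We can therefore complete $(\delta_j)_{j\in\mathcal B}$ by linear functions to a coordinate system on this ball, with Jacobian bounded away from zero uniformly in $k$. Each coordinate ranges over an interval of length at most $Ch_k$. The integral is thus at most $Ch_k^{3-3s'}$, which tends to zero. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:MT}
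For every $s\in[0,1)$ there is $K=K(s)$ such that, for every bounded open set $U$ and every constant $z>0$,
\begin{equation}\label{eq:MT}
\int_{\Gamma(U)}e^{sA_e}\,d\Lambda_z\le\int_{\eta\subset U^+}K^{\#\{n\,:\,D_n<4\}}\,d\Lambda^0_z\le e^{3\kappa zK|U^+|}.
\end{equation}
\end{proposition}
\begin{proof}
Take $\epsilon=1$. Tile $\R^3$ by cubic boxes of diameter $h$, with $h$ given by Lemma \ref{lem:one}, and let $1/K$ be their volume. Fix $N$ and boxes $X_1,\dots,X_N$ meeting $U$, and consider the part of the integral where $\eta_i\in X_i$ for all $i$. Relabel so that the heights of the centers of the boxes are nondecreasing. Then $e\cdot(\eta_i-\eta_j)\ge-h$ whenever $j<i$. The integrand equals $\prod_i\Phi_i$, where
\[
\Phi_i=\prod_{j<i}{\bf 1}_{|\eta_i-\eta_j|>2}\exp\big(s\ell_{ij}\cos^2\theta_{ij}\big).
\]
Integrate over $\eta_N$, then over $\eta_{N-1}$, and so on. If $\eta_1,\dots,\eta_{i-1}$ violate the exclusion, the product vanishes. Otherwise Lemma \ref{lem:one} gives $\int_{X_i}\Phi_i\,d\eta_i\le K|X_i|$. The factor $K$ can be omitted unless some $X_j$ with $j\neq i$ is within distance $3$ of $X_i$. In that case $D_i<4$ for all positions of the centers in their boxes. Summing over the boxes and over $N$ yields the first inequality. The second follows by bounding the integrand by $K^N$.
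\end{proof}

\begin{corollary}\label{cor:exp}
Let $0<\lambda<1$ and $c=(1-\lambda^2)/3$. For every bounded open set $U$ and all $|\xi|\le\lambda$,
\begin{equation}\label{eq:exp}
\kappa^{-1}\ln\int_{\Gamma(U^+)}\exp\Big(\kappa\int_U|\Sg\xi|^2+2c\,\omega\Big)d\Lambda_z\le C(\lambda)(1+z)|(U^+)^+| .
\end{equation}
\end{corollary}
\begin{proof}
We have $N\le3\kappa|(U^+)^+|$ and $\sum\ell_{ij}=A_{e_1}+A_{e_2}+A_{e_3}$. Let $e$ be the direction of $\xi$. By \eqref{eq:neck}, the exponent is at most
\[
\lambda^2A_e+\frac c2(A_{e_1}+A_{e_2}+A_{e_3})+C\kappa|(U^+)^+| .
\]
Now apply H\"older's inequality and \eqref{eq:MT}, with $s=\lambda^2+3c/2<1$.
\end{proof}

\section{Free energy estimates}

\subsection{An upper bound}

For a continuous vector field $F$ and $m\ge0$, define the Dirichlet energy
\[
\DD_m(U,F)=\min_{w\in\HH_0(U)}\int_U|\Sg F+\nabla w|^2+mw^2,\qquad\DD=\DD_0 .
\]
It depends only on $\eta\cap U^+$. For constant $z$ and $\xi$, set
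\[
W_\epsilon(z,\xi)=\kappa^{-1}\ln\int_{\Gamma(Q^+)}e^{\kappa\DD(Q,\xi)}\,d\Lambda_z .
\]
These functions are nonnegative and convex in $(\ln z,\xi)$. By \eqref{eq:exp} they are locally bounded on $(0,\infty)\times\{|\xi|<1\}$, uniformly in $\epsilon\le1$. Every sequence $\epsilon\to0$ therefore has a subsequence along which they converge locally uniformly. Let $W$ be any such limit, and set $\omega_M=\max(\omega-M,0)$.

\begin{proposition}\label{prop:up}
Let $U$ be bounded and open, with $|\partial U|=0$. Let $z>0$ and $F$ be continuous on $\R^3$, with $|F|<\lambda<1$ on $\bar U$. Let $c$ be as in Corollary \ref{cor:exp}, and let $m\ge0$. Then
\begin{equation}\label{eq:up}
\lim_{M\to\infty}\limsup_{\epsilon\to0}\ \kappa^{-1}\ln\int_{\Gamma(U^+)}\exp\kappa\Big(\DD_m(U,F)+c\int_U\omega_M\Big)d\Lambda_z\le\int_UW(z,F).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: Cut $U$ into cubes.} The position of the cuts will depend on $\eta$, as in De Giorgi's averaging argument. Fix $l\ge4$. For each integer $0\le\tau\le l/4$, consider the cubes
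\[
Q'=\epsilon\big[(0,l)^3+(l+4)k+4\tau(1,1,1)\big],\qquad k\in\mathbb Z^3 .
\]
For fixed $\tau$, the sets $(Q')^+$ are disjoint. Almost every point lies outside these cubes for at most three values of $\tau$. Hence, for every $\eta$ there is $\tau$ such that
\begin{equation}\label{eq:corr}
\int_{U\setminus\bigcup Q'}\omega\le\frac{12}l\int_U\omega .
\end{equation}

Call $Q'$ interior if $Q'\subset U$, and a boundary cube if it meets both $U$ and $\partial U$. In either case let $\xi'$ be the value of $F$ at a fixed point of $Q'\cap U$. Let $w$ be the minimizer for $\DD(Q',\xi')$ in each interior cube, and zero elsewhere. By orthogonality, \eqref{eq:Somega} and Poincar\'e's inequality,
\[
\int_{Q'}|\nabla w|^2\le\int_{Q'}|\Sg\xi'|^2\le C\int_{Q'}\omega,\qquad\int_{Q'}w^2\le C(l\epsilon)^2\int_{Q'}\omega .
\]
Moreover, $|\Sg F-\Sg\xi'|\le o(1)\omega^{1/2}$ in $Q'$. Using $w$ as a test function, we obtain for small $\epsilon$, with $\tau$ as in \eqref{eq:corr},
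\begin{equation}\label{eq:cut}
\DD_m(U,F)+c\int_U\omega_M\le X_\tau+\frac Cl\int_U\omega ,
\end{equation}
where $C$ is an absolute constant and
\[
X_\tau=\sum_{\text{interior}}\Big(\DD(Q',\xi')+c\int_{Q'}\omega_M\Big)+\sum_{\text{boundary}}\int_{Q'}\big(|\Sg\xi'|^2+c\,\omega\big).
\]

\emph{Step 2: Estimate $X_\tau$.} Let $r\in(1,2)$ satisfy $\sqrt r\,|F|<\lambda$ on $\bar U$. Define $W^M_\epsilon$ like $W_\epsilon$, with $\DD(Q,\xi)+2c\int_Q\omega_M$ in place of $\DD(Q,\xi)$. By \eqref{eq:exp} it is finite for $|\xi|\le\lambda$. Being convex in $(\ln z,\xi)$, it is continuous for $|\xi|<\lambda$. By dominated convergence it decreases to $W_\epsilon$ as $M\to\infty$.

Apply \eqref{eq:factor} to $e^{r\kappa X_\tau}$, take logarithms and divide by $\kappa$. By scaling, an interior cube contributes at most $|Q'|\,W^M_{1/l}(z',\sqrt r\,\xi')$, where $z'=\sup_{(Q')^+}z$. The boundary cubes have total volume $o(1)$, and contribute $o(1)$ by \eqref{eq:exp}. The rest of $U^+$ contributes at most $C/l+o(1)$ by \eqref{eq:mass}. Thus, for each $\tau$,
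\begin{equation}\label{eq:Xtau}
\limsup_{\epsilon\to0}\kappa^{-1}\ln\int_{\Gamma(U^+)}e^{r\kappa X_\tau}\,d\Lambda_z\le\int_UW^M_{1/l}(z,\sqrt r\,F)+\frac Cl .
\end{equation}

\emph{Step 3: Prove \eqref{eq:up}.} Exponentiate \eqref{eq:cut}, sum over $\tau$, and apply H\"older's inequality with exponents $r$ and $r'=r/(r-1)$. If $l$ is so large that $Cr'/l\le2c$, the factor containing $\int_U\omega$ is controlled by \eqref{eq:exp} with $\xi=0$. By \eqref{eq:Xtau}, the upper limit in \eqref{eq:up} is at most
\[
\frac1r\int_UW^M_{1/l}(z,\sqrt r\,F)+\frac Cl+\frac C{r'},
\]
with $C$ independent of $M$, $l$ and $r$. Let $M\to\infty$, then let $1/l\to0$ along the sequence defining $W$, and finally let $r\to1$.
\end{proof}

Taking $U=Q$ and constant $z$ and $F$ in \eqref{eq:up} gives $\limsup_{\epsilon\to0}W_\epsilon\le W$. Since $W$ was an arbitrary limit point, the whole family $W_\epsilon$ converges. Taking for $U$ a rotated cube gives $W(z,\xi)\le W(z,O\xi)$ for every rotation $O$, so $W$ is radial in $\xi$. We may therefore define $p$ by
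\[
p(z,|\xi|^2)=W(z,\xi)\ \text{ for }|\xi|<1,\qquad p(z,1)=\lim_{s\uparrow1}p(z,s),\qquad p(z,s)=\infty\ \text{ for }s>1 .
\]

As $\DD(Q,\sqrt s\,e_3)=s\DD(Q,e_3)$, H\"older's inequality shows that $p$ is convex in $(\ln z,s)$ for $s<1$. Since $|Sx_3-x_3|\le2\epsilon$, Jensen's inequality gives $\DD(Q,e_3)\ge(1-4\epsilon)^2$. Hence $p-s$ is nonnegative and nondecreasing in $s$. For $s\le1$ we then have $p(z,s)=\sup_{t<1}p(z,ts)$, so that $p$ is convex and lower semicontinuous everywhere. Finally, since $N\le3\kappa(1+o(1))$ on $\Gamma(Q^+)$,
\begin{equation}\label{eq:lipz}
p(z,s)\le p(ze^t,s)\le p(z,s)+3t\qquad\forall t\ge0 .
\end{equation}

\subsection{A lower bound}

In this subsection $z$ is a fixed constant. For $q\in\R^3$ let
\[
\Psi(q)=\inf_{Q'}\Big\{-\frac1{\kappa|Q'|}\ln\int_{\Gamma((Q')^-)}e^{-\kappa\NN(Q',q)}\,d\Lambda_z\Big\},
\]
where $Q'$ ranges over open cubes of every size and orientation. The function $\Psi$ is radial and, by scaling, independent of $\epsilon$. By \eqref{eq:Ncont} and \eqref{eq:mass},
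\begin{equation}\label{eq:Psi}
-3z\le\Psi(q)\le|q|^2,\qquad|\Psi(q)-\Psi(q')|\le|q-q'|\,|q+q'| .
\end{equation}

\begin{lemma}\label{lem:low}
For every bounded open set $U$ and every $q\in L^2(U;\R^3)$,
\begin{equation}\label{eq:low}
\liminf_{\epsilon\to0}\kappa^{-1}\ln\int_{\Gamma(U^-)}e^{-\kappa\NN(U,q)}\,d\Lambda_z\ge-\int_U\Psi(q).
\end{equation}
Furthermore, $\Psi$ is convex.
\end{lemma}
\begin{proof}
Let $0<\gamma<1$. Choose finitely many disjoint open cubes $U_k\subset U$, and vectors $q_k$, such that
\[
\Big|U\setminus\bigcup_kU_k\Big|\le\gamma,\qquad\Big\|q-\sum_kq_k{\bf 1}_{U_k}\Big\|_{L^2(U)}\le\gamma .
\]
Fill each $U_k$, up to a volume $O(\epsilon)$, with disjoint translates $Q'$ of a cube of side $l_k\epsilon$ which attains $\Psi(q_k)$ to within $\gamma$. Restrict the integral to configurations contained in the union of the sets $(Q')^-$. By \eqref{eq:Ncont}, \eqref{eq:Nsub} and the case of equality in \eqref{eq:factor}, the left side of \eqref{eq:low} is at least $-\sum_k|U_k|\Psi(q_k)-C\gamma$. In view of \eqref{eq:Psi}, \eqref{eq:low} follows as $\gamma\to0$.

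Convexity follows by the usual lamination argument. Let $q=tq_1+(1-t)q_2$, and let $n$ be a unit vector orthogonal to $q_1-q_2$. Let $\chi$ be a $1$-periodic Lipschitz function with $\chi'=1-t$ on $(0,t)$ and $\chi'=-t$ on $(t,1)$. Set
\[
Y_k=k^{-1}\chi(kn\cdot x)\,(q_1-q_2)\times n .
\]
Then $q+\curl Y_k$ takes the values $q_1$ and $q_2$ in the proportions $t$ and $1-t$. For $\zeta\in C_c^\infty(Q;[0,1])$, the field $\curl(\zeta Y_k)$ is orthogonal to all gradients, and hence $\NN(Q,q)=\NN(Q,q+\curl(\zeta Y_k))$. By the definition of $\Psi$ and \eqref{eq:low},
\[
\Psi(q)\le\int_Q\Psi\big(q+\curl(\zeta Y_k)\big).
\]
Letting $k\to\infty$ and then $\zeta\to1$ gives $\Psi(q)\le t\Psi(q_1)+(1-t)\Psi(q_2)$.
\end{proof}

We now match the two cell problems, first below the threshold.

\begin{lemma}\label{lem:tangent}
Suppose that $|\xi|<1$, and that $W(z,\cdot)$ is differentiable at $\xi$ with gradient $2q$. Then
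\[
\Psi(q)\le2q\cdot\xi-W(z,\xi).
\]
\end{lemma}
\begin{proof}
Let $\tilde\Pb$ be the probability measure on $\Gamma(Q^+)$ proportional to $e^{\kappa\DD(Q,\xi)}d\Lambda_z$. Let $V=\Sg\xi+\nabla w$ be the minimizing field for $\DD(Q,\xi)$. It is orthogonal to $\nabla\HH_0(Q)$. Define the current $j$ by $j_k=V\cdot\nabla Sx_k$, so that $j\cdot G=V\cdot\Sg G$. For every continuous vector field $G$ and every $h\in\R$, orthogonality gives
\begin{equation}\label{eq:j}
\DD(Q,\xi)=\int_Qj\cdot\xi,\qquad\DD(Q,\xi+hG)\ge\DD(Q,\xi)+2h\int_Qj\cdot G .
\end{equation}

\emph{Step 1: The current is asymptotically constant.} By \eqref{eq:j} and \eqref{eq:up}, for small $h$,
\begin{align*}
\limsup_{\epsilon\to0}\kappa^{-1}\ln\int\exp\Big(2h\kappa\int_Qj\cdot G\Big)d\tilde\Pb
&\le\int_QW(z,\xi+hG)-W(z,\xi)\\
&=2h\int_Qq\cdot G+o(h).
\end{align*}
Chebyshev's inequality, with $h$ of both signs, then yields
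\begin{equation}\label{eq:jconv}
\int_Qj\cdot G\to\int_Qq\cdot G\quad\text{in $\tilde\Pb$-probability}.
\end{equation}
In particular, $\DD(Q,\xi)\to q\cdot\xi$ in probability. In the same way, \eqref{eq:up} with $F=\xi$ shows that
\begin{equation}\label{eq:ui}
\forall\gamma>0\ \ \exists M:\qquad\tilde\Pb\Big(\int_Q\omega_M>\gamma\Big)\to0 .
\end{equation}

\emph{Step 2: Prove that for every $\gamma>0$}
\begin{equation}\label{eq:Nbound}
\tilde\Pb\big(\NN(Q,q)>q\cdot\xi+\gamma\big)\to0 .
\end{equation}
Suppose not. By \eqref{eq:jconv}, \eqref{eq:ui} and a diagonal argument, we can select a sequence $\epsilon\to0$, and one configuration for each $\epsilon$, with the following properties:
\begin{itemize}
\item $\NN(Q,q)>q\cdot\xi+\gamma$;
\item $\int_Qj\cdot G\to\int_Qq\cdot G$ for all $G$ in a countable dense subset of $C(\bar Q;\R^3)$;
\item $\lim_{M\to\infty}\limsup_{\epsilon\to0}\int_Q\omega_M=0$.
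\end{itemize}
Along this sequence $\omega$ is uniformly integrable. By \eqref{eq:Somega}, $V$ is bounded in $L^2(Q)$ and $|j|\le C|V|\omega^{1/2}$. Hence $j$ is uniformly integrable as well. It follows that $j\rightharpoonup q$ weakly in $L^1(Q)$, and by \eqref{eq:j} that $\int_Q|V|^2\to q\cdot\xi$.

Let $u_\epsilon$ be the maximizer for $\NN(Q,q)$ with zero mean. Then $\|\nabla u_\epsilon\|_{L^2(Q)}\le|q|$, so we may assume that $u_\epsilon\to u$ weakly in $H^1(Q)$ and almost everywhere. Denote by $u^K_\epsilon$ and $u^K$ the truncations at the levels $\pm K$, and let $\zeta\in C_c^\infty(Q;[0,1])$. For small $\epsilon$ we have $u_\epsilon^KS\zeta\in\HH_0(Q)$. Therefore, by \eqref{eq:Somega} and Egorov's theorem,
\[
\int_QS\zeta\;V\cdot\nabla u^K_\epsilon=-\int_Qu^K_\epsilon\,V\cdot\nabla S\zeta=-\int_Qu^K_\epsilon\,j\cdot\nabla\zeta+o(1)\to\int_Q\zeta\,q\cdot\nabla u^K .
\]
Since $0\le S\zeta\le1$, we have $|\nabla u_\epsilon|^2\ge2S\zeta\;V\cdot\nabla u^K_\epsilon-|V|^2$. Let $\epsilon\to0$, and then $K\to\infty$ and $\zeta\to1$. We find
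\[
\liminf_{\epsilon\to0}\int_Q|\nabla u_\epsilon|^2\ge2\int_Qq\cdot\nabla u-q\cdot\xi .
\]
Thus $\limsup\NN(Q,q)\le q\cdot\xi$, a contradiction.

\emph{Step 3: Complete the proof.} Let $\hat Q=(-4\epsilon,1+4\epsilon)^3$. Then $Q^+\subset\hat Q^-$, and $\NN(\hat Q,q)\le\NN(Q,q)+C\epsilon$ by \eqref{eq:Nsub}. By Steps 1 and 2, for small $\epsilon$ the inequality
\[
-\NN(\hat Q,q)\ge\DD(Q,\xi)-2q\cdot\xi-3\gamma
\]
holds with $\tilde\Pb$-probability at least $1/2$. Consequently,
\[
-|\hat Q|\,\Psi(q)\ge\kappa^{-1}\ln\int_{\Gamma(Q^+)}e^{-\kappa\NN(\hat Q,q)}d\Lambda_z\ge W_\epsilon(z,\xi)-2q\cdot\xi-3\gamma-\kappa^{-1}\ln2 .
\]
Let $\epsilon\to0$ and then $\gamma\to0$.
\end{proof}

Above the threshold we use chains.

\begin{lemma}\label{lem:chains}
$\displaystyle\limsup_{|q|\to\infty}\Psi(q)/|q|\le2$.
\end{lemma}
\begin{proof}
Take $\epsilon=1$ and $q=|q|e_3$. In this proof $o(1)$ refers to $|q|\to\infty$. Set
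\[
t=\frac{18|q|}\pi,\qquad l=6\lceil t^2\rceil,\qquad n=\frac l2-4 .
\]
Divide $Q'=(0,l)^3$ into $l^2/36$ vertical columns of cross section $6\times6$. In each column place $n$ centers $\eta_1,\dots,\eta_n$, of increasing heights, as follows. All of them are within distance $1/l$ of the axis, the height of $\eta_1$ is in $(3,4)$, and $0<\delta_{k,k+1}<e^{-t}$. Successive heights then differ by between $2-2l^{-2}$ and $2+e^{-t}$. For large $t$, the height of $\eta_n$ is thus in $(l-8,l-5)$, and we obtain a configuration in $\Gamma((Q')^-)$.

Given its predecessors, each center ranges over a set of volume at least $\pi l^{-2}e^{-t}$. The set $\mathcal C$ of these configurations therefore satisfies
\begin{equation}\label{eq:entropy}
-\frac{\ln\Lambda_z(\mathcal C)}{\kappa|Q'|}\le\frac{4\pi}{l^3}\cdot\frac{l^2}{36}\cdot\frac l2\cdot t\,(1+o(1))=\frac{\pi t}{18}(1+o(1)).
\end{equation}

Let $P$ be a column, let $u\in\HH(P)$, and denote by $u_k$ the value of $u$ on the $k$th inclusion. The balls $B'$ of Lemma \ref{lem:necklow} are disjoint and contained in $P$, and hence
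\[
|u_n-u_1|\le\Big(\frac n{\pi(t-C)}\Big)^{1/2}\|\nabla u\|_{L^2(P)} .
\]
The trace and Poincar\'e inequalities in the two end blocks of height $10$ give
\[
\Big|\int_P\partial_3u-36(u_n-u_1)\Big|\le C\|\nabla u\|_{L^2(P)} .
\]
Since $n/t\to\infty$, it follows that
\[
\NN(P,q)\le|q|^2\,\frac{36^2\,l}{2\pi t}(1+o(1))=|P|\,\frac{18|q|^2}{\pi t}(1+o(1)).
\]
Together with \eqref{eq:Nsub} and \eqref{eq:entropy}, this yields
\[
\Psi(q)\le\Big(\frac{\pi t}{18}+\frac{18|q|^2}{\pi t}\Big)(1+o(1))=2|q|(1+o(1)).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:match}
For all $\xi\in\R^3$ we have $\Psi^*(\xi)\ge p(z,|\xi|^2)$.
\end{proposition}
\begin{proof}
If $|\xi|>1$, then $\Psi^*(\xi)=\infty$ by Lemma \ref{lem:chains}. Let $|\xi|\le1$. The function $W(z,\cdot)=p(z,|\cdot|^2)$ is differentiable at $t\xi$ for all but countably many $t\in(0,1)$. Its gradient $2q$ there satisfies $q\cdot\xi\ge0$. By Lemma \ref{lem:tangent},
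\[
\Psi^*(\xi)\ge2q\cdot\xi-\Psi(q)\ge2(1-t)q\cdot\xi+W(z,t\xi)\ge p(z,t^2|\xi|^2).
\]
Now let $t\to1$.
\end{proof}

\section{Effective medium}

We now return to \eqref{eq:pde}. In the next two lemmas, $z$ may be a positive continuous function.

\begin{lemma}\label{lem:approx}
Let $\Lip(f)<1$ and $u\in H^1_f$, with $I_z(u)<\infty$. There are $\psi_k\in C^1(\bar\Omega)\cap H^1_f$ such that $\|\nabla\psi_k\|_\infty<1$, $\psi_k\to u$ in $H^1(\Omega)$, and $\limsup I_z(\psi_k)\le I_z(u)$.
\end{lemma}
\begin{proof}
Let $u_0\in H^1_f$ satisfy $\|\nabla u_0\|_\infty<1$. By convexity we may replace $u$ by $tu+(1-t)u_0$ with $t\uparrow1$, and so assume that $\|\nabla u\|_\infty<\lambda<1$. It then suffices to find approximations whose gradients converge in $L^2$ and stay bounded by a constant smaller than one.

The tangential gradient of $f$ is at most $\|\nabla u\|_\infty$. Let $\tilde f\in C^1(\bar\Omega)$ be an extension of $f$ with zero normal derivative. Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to one near $\partial\Omega$ and supported where $|\nabla\tilde f|<\lambda$. Set
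\[
u_\gamma=u+\zeta\max\big(-\gamma,\min(\gamma,\tilde f-u)\big).
\]
Up to an error $O(\gamma)$, $\nabla u_\gamma$ is a convex combination of $\nabla u$ and $\nabla\tilde f$, and it equals $\nabla u$ off the support of $\zeta$. Hence $|\nabla u_\gamma|\le\lambda+C\gamma$. Also, $\nabla u_\gamma\to\nabla u$ almost everywhere as $\gamma\to0$, because $\nabla u=\nabla\tilde f$ almost everywhere on $\{u=\tilde f\}$. Finally, $u_\gamma-\tilde f$ has compact support in $\Omega$, and we mollify it. Since $\nabla\tilde f$ is uniformly continuous, this increases the gradient bound by an arbitrarily small amount.
\end{proof}

\begin{lemma}\label{lem:macro}
Let $\Lip(f)<1$. For every $u\in H^1_f$,
\begin{equation}\label{eq:macro}
\limsup_{\epsilon\to0}\kappa^{-1}\ln\int_{\Gamma(\Omega^-)}\exp\kappa\Big(\EE+\frac{\mu_\Omega}4\|\phi-u\|_2^2\Big)d\Lambda_z\le I_z(u).
\end{equation}
\end{lemma}
\begin{proof}
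We may assume that $I_z(u)<\infty$. Let $\psi$ be one of the functions in Lemma \ref{lem:approx}, extended to $C^1(\R^3)$. Let $\gamma>0$ and $m=\mu_\Omega+\|g\|_2^2/\gamma$, and let $w$ be the minimizer for $\DD_m(\Omega,\nabla\psi)$. Then $v=S\psi+w$ belongs to $\HH(\Omega)\cap H^1_f$. By \eqref{eq:pyth}, $\EE\le J(v)-\mu_\Omega\|\phi-v\|_2^2$. We also have
\[
\tfrac14\|\phi-u\|_2^2\le\|\phi-v\|_2^2+\|w\|_2^2+\|S\psi-\psi\|_2^2+\|\psi-u\|_2^2,
\]
and $-2\int_\Omega gw\le\gamma+\gamma^{-1}\|g\|_2^2\|w\|_2^2$. Combining these inequalities with \eqref{eq:Somega}, we obtain
\[
\EE+\frac{\mu_\Omega}4\|\phi-u\|_2^2\le\DD_m(\Omega,\nabla\psi)-2\int_\Omega g\psi+\mu_\Omega\|\psi-u\|_2^2+\gamma+o(1)\int_\Omega\omega .
\]
For each fixed $M$, the last term is at most $o(1)+c\int_\Omega\omega_M$. By Proposition \ref{prop:up}, the left side of \eqref{eq:macro} is thus at most $I_z(\psi)+\mu_\Omega\|\psi-u\|_2^2+\gamma$. Let $\gamma\to0$ and $\psi\to u$.
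\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The stated properties of $p$ were established in \S\,5.1. Let $q\in L^2(\Omega;\R^3)$ satisfy $-\Div q=g$. Since $\phi-\bar\phi\in H^1_0(\Omega)$,
\[
\EE\ge\int_\Omega(2q\cdot\nabla\phi-2g\phi)-\NN(\Omega,q)=\int_\Omega(2q\cdot\nabla\bar\phi-2g\bar\phi)-\NN(\Omega,q).
\]
Apply \eqref{eq:low} and optimize over $q$. By \eqref{eq:dual} and Proposition \ref{prop:match},
\begin{equation}\label{eq:Zlow}
\liminf_{\epsilon\to0}\kappa^{-1}\ln Z_\epsilon\ge\inf_{u\in H^1_f}\int_\Omega\Psi^*(\nabla u)-2gu\ge\inf_{H^1_f}I_z .
\end{equation}
If $\Lip(f)>1$, the right side is infinite. Jensen's inequality and \eqref{eq:mass} give $\Eb(\EE)\ge\kappa^{-1}\ln Z_\epsilon-3z|\Omega|$, and (ii) follows.

Let $\Lip(f)<1$. On $H^1_f$, the functional $I_z$ is coercive, lower semicontinuous, strictly convex and not identically infinite. It therefore has a unique minimizer $\phi_z$. Combining \eqref{eq:Zlow} with \eqref{eq:macro} for $u=\phi_z$ yields \eqref{eq:free}, together with
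\[
\limsup_{\epsilon\to0}\kappa^{-1}\ln\Eb\exp\Big(\frac{\mu_\Omega}4\kappa\|\phi-\phi_z\|_2^2\Big)\le0 .
\]
This implies \eqref{eq:conc}.

Choose $t>1$ with $t\Lip(f)<1$. Replacing $(f,g)$ by $(tf,tg)$ multiplies $\EE$ by $t^2$. By Jensen's inequality and \eqref{eq:free} for both sets of data,
\[
(t^2-1)\Eb(\EE)\le\kappa^{-1}\ln\Eb\big(e^{(t^2-1)\kappa\EE}\big)\le C .
\]
Hence $\Eb\|\phi\|_{1,2}^2\le C$. With \eqref{eq:conc}, this gives $\Eb(\phi)\rightharpoonup\phi_z$ in $H^1(\Omega)$.

It remains to prove \eqref{eq:beta}. For continuous $b$, Jensen's inequality gives
\begin{equation}\label{eq:b}
3\int_\Omega b\beta_\epsilon+o(1)=\kappa^{-1}\Eb\sum_nb(\eta_n)\le\kappa^{-1}\ln\Big(\frac1{Z_\epsilon}\int_{\Gamma(\Omega^-)}e^{\kappa\EE}d\Lambda_{ze^b}\Big).
\end{equation}
By \eqref{eq:free} and \eqref{eq:macro} we conclude that
\[
3\int_\Omega b\beta\le\int_\Omega p(ze^b,|\nabla\phi_z|^2)-p(z,|\nabla\phi_z|^2).
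\]
By \eqref{eq:lipz}, both sides are continuous in $b$ with respect to the $L^1$ norm. We may thus take for $b$ any rational multiple of the indicator of a measurable set, and \eqref{eq:beta} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
By the Gibbs variational principle, the supremum equals $\lambda^2\kappa^{-1}\ln\int e^{\kappa\EE/\lambda^2}d\Pb_0$. This integral is the ratio of the partition functions for the boundary data $f/\lambda$ and $0$. Apply Theorem \ref{thm:1} to both.
\end{proof}

\section{The dilute limit}

We first expand $p$ for small $z$. The lower bound uses a weak form of the Hashin-Shtrikman inequality \cite{hs}. The upper bound uses the security spheres of \cite{krm}.

\begin{lemma}\label{lem:dilute}
For all $z>0$ and $0\le s<1$,
\begin{equation}\label{eq:HS}
p(z,s)\ge s+p(ze^s,0).
\end{equation}
For every $s_1<1$ there is $C$ such that, for sufficiently small $z$,
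\begin{equation}\label{eq:expand}
|p(z,s)-s-3ze^s|\le Cz^2|\ln z|\qquad\forall s\in[0,s_1].
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: Lower bounds.} Let $\eta\in\Gamma(Q^-)$, and let $x_k+Y_k$ be the minimizing potential for $\DD(Q,e_k)$. The field $Y=(Y_1,Y_2,Y_3)$ belongs to $H^1_0(Q;\R^3)$, and $\Div Y=-3$ in the inclusions. Hence
\[
\sum_{k=1}^3\DD(Q,e_k)=3+\int_Q|\nabla Y|^2\ge3+\int_Q(\Div Y)^2\ge3+\frac{3N}\kappa .
\]
By Jensen's inequality and the symmetry of the cube,
\[
\int_{\Gamma(Q^-)}e^{s\kappa\DD(Q,e_3)}d\Lambda_z=\int_{\Gamma(Q^-)}e^{s(\kappa\DD(Q,e_3)-N)}d\Lambda_{ze^s}\ge e^{s\kappa}\Lambda_{ze^s}(\Gamma(Q^-)).
\]
By \eqref{eq:mass} and \eqref{eq:factor}, $\kappa^{-1}\ln\Lambda_y(\Gamma(Q^-))\to p(y,0)$ for every $y>0$. This proves \eqref{eq:HS}.

Next, keep only the term $N=\lfloor3\kappa y\rfloor$ in \eqref{eq:Lambda}. Each center then has a volume of at least $1-8y-o(1)$ available to it. Stirling's formula gives
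\[
p(y,0)\ge3y\big(1+\ln(1-8y)\big)\ge3y-Cy^2
\]
for small $y$. With \eqref{eq:HS}, this proves the lower bound in \eqref{eq:expand}.

\emph{Step 2: Upper bound.} Let $\xi=\sqrt s\,e_3$, $R=z^{-1/3}$ and $R_n=\min(R,D_n/2)$. Call $\eta_n$ isolated if $R_n\ge2$ and $B(\eta_n,R\epsilon)\subset Q$. The balls $\hat B_n=B(\eta_n,R_n\epsilon)$ of the isolated centers are pairwise disjoint, and $\hat B_n$ does not meet $B(\eta_j,2\epsilon)$ for $j\ne n$. In each of them, replace $S(\xi\cdot x)$ by
\[
\xi\cdot\eta_n+\frac{\xi\cdot(x-\eta_n)}{1-R_n^{-3}}\max\Big(1-\frac{\epsilon^3}{|x-\eta_n|^3},0\Big).
\]
This function equals $\xi\cdot x$ on $\partial\hat B_n$, and its energy is $s|\hat B_n|+s\kappa^{-1}(1-R_n^{-3})^{-1}$. The remaining centers number at most $8\sum_nR_n^{-3}+CR\epsilon\kappa$. We apply \eqref{eq:neck} to them, on the union of their balls $B(\eta_j,2\epsilon)$. Elsewhere the gradient of the test function is $\xi$. Hence
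\[
\kappa\DD(Q,\xi)\le\kappa(s+CR\epsilon)+sN+sA_{e_3}+C\sum_nR_n^{-3}.
\]
Let $y=ze^s$, and fix $r>1$ with $rs_1<1$. By H\"older's inequality,
\[
e^{\kappa(W_\epsilon(z,\xi)-s-CR\epsilon)}\le\Big(\int_{\Gamma(Q^+)}e^{rs_1A_{e_3}}d\Lambda_y\Big)^{1/r}\Big(\int_{\Gamma(Q^+)}\prod_ne^{Cr'R_n^{-3}}d\Lambda_y\Big)^{1/r'}.
\]
By \eqref{eq:MT} and Lemma \ref{lem:forest}, the first integral is at most $\exp\kappa(3y+Cz^2+o(1))$. In the second integral,
\[
e^{Cr'R_n^{-3}}\le(1+Cz)\big(1+\chi(D_n)\big),\qquad\chi(t)=Ct^{-3}{\bf 1}_{2<t<2R}.
\]
We absorb the factor $1+Cz$ into the activity. Lemma \ref{lem:forest} then bounds this integral by $\exp\kappa(3y+Cz^2\ln R+o(1))$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:deriv}
Let $s_0<1$ and $\varrho=z^{3/2}|\ln z|^{1/2}$. For small $z$ and $0\le s\le s_0$, the one-sided derivatives of $p$ satisfy
\begin{equation}\label{eq:deriv}
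|\partial^\pm_{\ln z}p-3ze^s|+|\partial_s^+p-1-3ze^s|\le C\varrho .
\end{equation}
\end{corollary}
\begin{proof}
By convexity, the derivatives lie between the backward and forward difference quotients with step $h=(z|\ln z|)^{1/2}$. Fix $s_1\in(s_0,1)$. By \eqref{eq:expand}, these quotients are within $C(zh+z^2|\ln z|/h)\le C\varrho$ of the stated values. This gives all the bounds except the lower bound on $\partial_s^+p$ for $s<h$. There we use \eqref{eq:HS}, which is an equality at $s=0$:
\[
\partial_s^+p(z,s)\ge\partial_s^+p(z,0)\ge1+\partial^+_{\ln z}p(z,0)\ge1+3ze^s-C\varrho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) Fix $s_0\in(\|\nabla\bar\phi\|_\infty^2,1)$. Let $\beta_*=ze^{|\nabla\bar\phi|^2}$, and let $\phi_*\in H^1_f$ solve $-\Div((1+3\beta_*)\nabla\phi_*)=g$. Schauder estimates give $\|\nabla(\phi_*-\bar\phi)\|_\infty\le Cz$. For small $z$, therefore, $|\nabla\phi_*|^2$ stays below $s_0$ by a fixed amount. By \eqref{eq:deriv}, the field $q=\partial_s^+p(z,|\nabla\phi_*|^2)\nabla\phi_*$ satisfies
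\[
|q-(1+3\beta_*)\nabla\phi_*|\le C\varrho .
\]
Let $w=\phi_z-\phi_*$. Since $p$ is convex in $s$ and $\partial_s^+p\ge1$,
\[
0\ge I_z(\phi_z)-I_z(\phi_*)\ge\int_\Omega2q\cdot\nabla w-2gw+|\nabla w|^2\ge\|\nabla w\|_2^2-C\varrho\|\nabla w\|_2 .
\]
Hence $\|\phi_z-\phi_*\|_{1,2}\le C\varrho$.

In particular, the set $\{|\nabla\phi_z|^2>s_0\}$ has measure at most $C\varrho^2$. On this set we use $0\le\beta\le1$. On its complement, \eqref{eq:beta} and \eqref{eq:deriv} give $|\beta-ze^{|\nabla\phi_z|^2}|\le C\varrho$. As $\|\nabla(\phi_z-\bar\phi)\|_2\le Cz$, we conclude that $\|\beta-\beta_*\|_2\le C\varrho$. The energy estimate now yields
\[
\|\nabla(\phi_e-\phi_*)\|_2\le3\|\beta-\beta_*\|_2\|\nabla\phi_*\|_\infty\le C\varrho .
\]
Finally, $z/C\le\bar\beta\le Cz$, and \eqref{eq:CM} follows.

(ii) Take $b=\ln(1/z)$ in \eqref{eq:b}. By \eqref{eq:free} and the inequality $I_z\ge J$,
\begin{equation}\label{eq:betasmall}
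3\ln\frac1z\,\limsup_{\epsilon\to0}\int_\Omega\beta_\epsilon\le\min I_1-\min I_z\le\min I_1-J(\bar\phi).
\end{equation}
Thus $\bar\beta\to0$, and $\|\nabla(\phi_e-\bar\phi)\|_2\le3\|\beta\|_2\|\nabla\bar\phi\|_\infty\to0$.

Let $u_t=t\phi_b+(1-t)u_0$, where $0<t<1$, $u_0\in H^1_f$ and $\|\nabla u_0\|_\infty<1$. By \eqref{eq:expand},
\[
J(\phi_z)\le I_z(\phi_z)\le I_z(u_t)\to J(u_t)\quad\text{as }z\to0 .
\]
Letting $t\to1$ gives $\limsup_{z\to0}J(\phi_z)\le J(\phi_b)$. Since $|\nabla\phi_z|\le1$, the variational inequality for $\phi_b$ yields
\[
\|\nabla(\phi_z-\phi_b)\|_2^2\le J(\phi_z)-J(\phi_b)\to0 .
\]
We have $\phi_b\ne\bar\phi$, because $\bar\phi$ violates the constraint.

To prove \eqref{eq:gaps}, note that $S\bar\phi=\bar\phi$ outside $\bigcup_nB(\eta_n,2\epsilon)$. By \eqref{eq:point} and \eqref{eq:neck},
\[
\|\nabla(\phi-\bar\phi)\|_2^2=J(\phi)-J(\bar\phi)\le\|\nabla(S\bar\phi-\bar\phi)\|_2^2\le C\epsilon^3\Big(N+\sum_{i<j}\ell_{ij}\Big).
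\]
Take expectations, and let $\epsilon\to0$ and then $z\to0$. The lower limit of the left side is at least $\|\nabla(\phi_b-\bar\phi)\|_2^2>0$. The term $\epsilon^3\Eb(N)$ vanishes in this limit by \eqref{eq:betasmall}, and \eqref{eq:gaps} follows.
\end{proof}

\appendix

\section{Spheres touching a given sphere}

\begin{lemma}\label{lem:geo}
Let $e,n_1,\dots,n_m$ be unit vectors in $\R^3$, with $e\cdot n_j\ge0$ for all $j$ and $|n_i-n_j|\ge1$ for $i\ne j$. Then
\[
\sum_{j=1}^m(e\cdot n_j)^2\le\dim\operatorname{span}(n_1,\dots,n_m).
\]
\end{lemma}
\begin{proof}
If the dimension is one, then either $m=1$, or $m=2$ and $n_2=-n_1$ is orthogonal to $e$.

Suppose that the dimension is two. We may assume that the projection of $e$ on the span is nonzero. The oriented angles $\theta_1<\dots<\theta_m$ which the $n_j$ form with this projection lie in $[-\pi/2,\pi/2]$, and are at least $\pi/3$ apart. Thus $m\le4$, and $(e\cdot n_j)^2\le\cos^2\theta_j$. The case $m=2$ is trivial. If $m=4$, the angles are $\pm\pi/6$ and $\pm\pi/2$, and the sum is at most $3/2$. If $m=3$, then $\theta_3-\theta_1\in[2\pi/3,\pi]$ and $|\theta_1+\theta_3|\le\pi/3$. Hence
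\[
\cos^2\theta_1+\cos^2\theta_3=1+\cos(\theta_1+\theta_3)\cos(\theta_3-\theta_1)\le1,
\]
and the sum is at most $2$.

In dimension three, consider the open spherical caps of angular radius $\pi/6$ about the $n_j$. They are disjoint. Each has area $2\pi(1-\sqrt3/2)$ and barycenter $\frac12(1+\sqrt3/2)n_j$. Applying Jensen's inequality on each cap to the convex function $\max(e\cdot x,0)^2$, we obtain
\[
2\pi\,\frac{2+\sqrt3}{32}\sum_j(e\cdot n_j)^2\le\int_{\mathbb S^2}\max(e\cdot x,0)^2=\frac{2\pi}3 .
\]
The sum is therefore at most $32/(6+3\sqrt3)<3$.
\end{proof}

\end{document}
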